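\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb, mathrsfs, mathtools, dsfont, enumerate, hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathds{R}}
\newcommand{\N}{\mathds{N}}
\newcommand{\E}{\mathds{E}}
\newcommand{\one}{\mathds{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cD}{\mathscr{D}'_+}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cN}{\mathscr{N}}

\begin{document}

\title{Markov chains that reach equilibrium in finite time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the probability vectors $\pi$ on a countable set for which some continuous-time Markov chain has law exactly $\pi$ at time one, whatever its initial state. They are the strictly positive vectors whose tails admit a polynomial lower bound. The chain can be chosen irreducible and non-explosive. This solves the embedding problem for idempotent stochastic matrices. We also obtain positive semigroups on $\ell^p$ that are eventually of rank one, and nilpotent contraction semigroups on $\ell^p$ and $c_0$.
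\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be a countable set. Matrices $P(t)=(p_{ij}(t))_{i,j\in I}$, $t>0$, with non-negative entries form a \emph{standard Markovian matrix semigroup} if
\begin{enumerate}[(a)]
\item $P(t+s)=P(t)P(s)$ for all $t,s>0$,
\item every row of every $P(t)$ has sum one, and
\item $p_{ii}(t)\to1$ as $t\downarrow0$ for all $i\in I$.
\end{enumerate}
These are the transition functions of continuous-time Markov chains. We show that such a chain can forget its initial state completely in finite time, and we identify the equilibria for which this is possible (see Theorems \ref{thm:necessary} and \ref{thm:sufficient}):

\begin{thm}
\label{thm:main}
For a probability vector $\pi$ on $I$ the following are equivalent.
\begin{enumerate}[(i)]
\item Some standard Markovian matrix semigroup satisfies $p_{ij}(1)=\pi_j$ for all $i,j\in I$.
\item Some irreducible, non-explosive Markov chain on $I$ with finite jump rates satisfies $p_{ij}(t)=\pi_j$ for all $i,j\in I$ and all $t\geq1$.
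\item All $\pi_j$ are strictly positive, and there is $\beta>0$ such that
\begin{equation}
\label{eqn:tail}
\pi(I\setminus F)\geq(\#F)^{-\beta}\quad\text{for every finite }F\subseteq I\text{ with }\#F\geq2.
\end{equation}
\end{enumerate}
\end{thm}

Thus the law $\pi_j\propto j^{-1000}$ can be reached exactly in finite time from all initial states, while a geometric or a Poisson law cannot.

A stochastic matrix is \emph{embeddable} if it equals $P(1)$ for a standard Markovian matrix semigroup. Together with L\'evy's Theorem, Theorem \ref{thm:main} gives the following (see Corollary \ref{cor:idempotent}):

\begin{cor}
An idempotent stochastic matrix is embeddable if and only if it is a direct sum of blocks, each of which has identical rows satisfying (iii).
\end{cor}

For operator semigroups we obtain the next result (see Corollaries \ref{cor:rankone} and \ref{cor:nilpotent}):

\begin{thm}
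Let $1\leq p<\infty$. There is a positive contractive $C_0$-semigroup on $\ell^p$ whose operators have rank one for $t\geq1$. On $\ell^p$ and on $c_0$ there is a contractive $C_0$-semigroup that vanishes for $t\geq1$.
\end{thm}

\medskip

L\'evy's Theorem, proved by Austin and Ornstein (see \cite[Thm II.1.5]{chung}), says that an entry $p_{ij}$ with one zero in $(0,\infty)$ vanishes identically. Gerlach \cite{gerlach} extended it to all positive matrix semigroups with continuous entries, and placed it beside the same dichotomy for positive analytic semigroups. An analytic semigroup has a further rigidity: if it is constant for large times, then it is constant. Theorem \ref{thm:main} says for which equilibria Markov chains share this rigidity.

Glynn and Iglehart \cite{glynn} asked when a chain attains its stationary law at a deterministic time, and concluded that in continuous time this essentially never happens. If $\#I\geq2$, then (i) is indeed impossible for bounded rates, because $P(1)$ is then invertible, and for reversible chains, by the spectral theorem. Theorem \ref{thm:main} shows that this conclusion fails for general non-explosive chains. For light-tailed $\pi$ it excludes (i) with no assumption on the rates. The possible behaviour of a single entry $p_{ij}$ was described by Kingman \cite{kingman1972}. On uncountable state spaces, exact mixing is easy to achieve by a window moving along a Poisson process. We know of no earlier example in continuous time on a countable set with more than one point.

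The embedding problem goes back to Elfving \cite{elfving}. Kingman \cite{kingman1962} proved that a finite stochastic matrix is embeddable if and only if it is non-singular and has stochastic roots of all orders. Idempotents have all these roots and are excluded only by singularity. For infinite positive matrices, Eisner and Radl \cite{eisner} gave necessary conditions; the general problem is not settled here. Recently, Kmita and Lizama \cite{kmita} proved Kendall's Markov group conjecture. Their result shows that a chain with unbounded rates makes \emph{some} mutually singular initial laws \emph{almost} indistinguishable. The chains in (ii) make all initial laws exactly indistinguishable.

\medskip

Several classical ideas enter the proof. Section \ref{sec:convolution} constructs an infinite delay equation whose fundamental solution has compact support. It combines Whitehead's lemma from algebraic $K$-theory \cite{milnor} with an infinite cancellation along a tree, an idea suggested by Davie's construction for the approximation problem \cite{davie}. Section \ref{sec:nilpotent} replaces the delays by states. It uses Erlang's method of stages, as does \cite{kingman1972}, in the form of the approximation operators of Sz\'asz \cite{szasz}. Section \ref{sec:markov} derives \eqref{eqn:tail} from a trace estimate and then builds the chain; positivity is restored by a rank-one correction, a device familiar from finite matrices. Section \ref{sec:operators} treats sequence spaces.

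\section{Convolution Matrices}
\label{sec:convolution}

Let $\cD$ be the commutative convolution algebra of real distributions on $\R$ with support in $[0,\infty)$. Its unit is $\delta$. Functions on $[0,\infty)$ are extended by zero. A matrix is \emph{supported} in a set if all its entries are, and \emph{locally finite} if every row and every column has finitely many non-zero entries.

We fix $q\in\N$; constants may depend on $q$. For $k\in C^\infty[0,\infty)$, with one-sided derivatives at $0$, put
\[ \norm{k}_m\coloneqq\max_{0\leq j\leq m}\ \sup_{t\geq0}\abs{k^{(j)}(t)},\qquad \omega(k)\coloneqq\norm{k}_{q+1}^{1/q}. \]
We call $\omega(k)$ the \emph{weight} of $k$. We also fix a smooth $\chi\colon\R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$.

Let $\cE$ be the space of smooth functions on $\R$ supported in $[1,\infty)$, with locally uniform convergence of all derivatives. It is an ideal of $\cD$. A bounded set $X\subseteq\cD$ is equicontinuous, so for all $m$ and $T$ there are $m'$ and $C$ with
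\begin{equation}
\label{eqn:equi}
\norm{x*f}_{C^m[0,T]}\leq C\norm{f}_{C^{m'}[0,T+1]}\qquad(x\in X,\ f\in\cE).
\end{equation}

We first modify the fractional derivatives so that their tails become very small.

\begin{lemma}
\label{lem:group}
There are $w_\alpha\in\cD$, $\alpha\in\R$, with the following properties.
\begin{enumerate}[(a)]
\item $w_0=\delta$, $w_\alpha*w_{\alpha'}=w_{\alpha+\alpha'}$, and $\{w_\alpha:\abs{\alpha}\leq1\}$ is bounded.
\item $w_{-1}-\one_{[0,\infty)}\in\cE$.
\item If $\tilde w_\alpha$ is the product of $w_\alpha$ with the function $\chi(t/(5q))$, then the elements $\abs{\alpha}^{-2q}(w_\alpha-\tilde w_\alpha)$, $0<\abs{\alpha}\leq1$, form a bounded subset of $\cE$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\partial^\alpha\in\cD$ have Laplace transform $s^\alpha$. These distributions form a convolution group and depend smoothly on $\alpha$. On $(0,\infty)$ one has $\partial^\alpha=t^{-\alpha-1}/\Gamma(-\alpha)$; see \cite[Ch.~I, \S5.5]{gelfand}. Put $\varphi(t)\coloneqq(1-\chi(t))/t$, so that $\varphi\in\cE$, and
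\[ w_\alpha\coloneqq\partial^\alpha*(\delta+\psi_\alpha),\qquad\psi_\alpha\coloneqq\sum_{j\geq1}\frac{\alpha^j}{j!}\varphi^{*j}\in\cE. \]
The sum is finite on bounded intervals. Assertions (a) and (b) follow at once. Moreover, $w_\alpha$ depends smoothly on $\alpha$, and on $(0,\infty)$ it is a smooth function of $(\alpha,t)$.

Let $L$ be the derivative of $w_\alpha$ at $\alpha=0$. Since $1/\Gamma(-\alpha)=-\alpha+O(\alpha^2)$, we have $L=-1/t+\varphi(t)=-\chi(t)/t$ on $(0,\infty)$. Thus $L$ is supported in $[0,2]$. By the group law, the $j$-th derivative of $w_\alpha$ at $\alpha=0$ is $L^{*j}$, which vanishes on $(4q,\infty)$ for $0\leq j\leq2q$. As $w_\alpha-\tilde w_\alpha$ is supported in $[5q,\infty)$, Taylor's formula in $\alpha$ yields (c).
\end{proof}

For $n\in\N$ and $t\geq0$ let $u_n(t)\coloneqq\chi(1+n(t-1))$. This function equals $1$ on $[0,1]$ and vanishes on $[1+1/n,\infty)$. The next lemma is the source of all exact cancellations in this article.

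\begin{lemma}
\label{lem:tree}
There are a countable set $V$, a point $o\in V$ and a constant $c\geq1$ with the following property. Let $D$ be the diagonal matrix over $V$ with $D_{oo}=\delta'$ and $D_{vv}=\delta$ for $v\neq o$. For every $n\in\N$ there is a locally finite matrix $K$ with entries in $\cE$, supported in $[1,c]$, such that
\begin{enumerate}[(a)]
\item $\sum_{v,v'}\omega(K_{vv'})\leq cn^c$, and
\item $D-K$ has a locally finite two-sided convolution inverse $H$, which is supported in $[0,c]$ and satisfies $H_{oo}=u_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $x,y\in\cD$ put $d\coloneqq\delta-x*y$ and
\[ W(x,y)\coloneqq\begin{pmatrix}x+x*d&-d\\ d&y\end{pmatrix}. \]
The determinant is $(\delta-d)*(\delta+d)+d*d=\delta$, so
\[ W(x,y)^{-1}=\begin{pmatrix}y&d\\-d&x+x*d\end{pmatrix}. \]

Let $V$ be the infinite binary tree with root $r$, together with an extra vertex $o$ that is the parent of $r$. Write $\abs{v}$ for the depth of $v$, with $\abs{r}=\abs{o}=0$. To each edge we attach a \emph{block} and a diagonal \emph{model}, both in the coordinates (parent, child):
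\[
\begin{array}{l|l|l}
\text{edge}&\text{block}&\text{model}\\ \hline
(o,r)&W(\delta',u_n)&\diag(\delta',w_{-1})\\
\text{child at depth }h\geq1,\ \alpha=2^{-h}&W(\tilde w_\alpha,\tilde w_{-\alpha})&\diag(w_\alpha,w_{-\alpha})
\end{array}
\]
In both cases the difference of model and block has entries in $\cE$. Indeed, for the first edge $d=-u_n'$, where $u_n'$ is the classical derivative on $(0,\infty)$, and $u_n-w_{-1}\in\cE$ by Lemma \ref{lem:group}(b). Here each seminorm of the difference grows at most polynomially in $n$. For the other edges
\[ d=(w_\alpha-\tilde w_\alpha)*w_{-\alpha}+\tilde w_\alpha*(w_{-\alpha}-\tilde w_{-\alpha}), \]
so each seminorm of the difference is $O(2^{-2qh})$ by Lemma \ref{lem:group}(c) and \eqref{eqn:equi}.

Give the edge $(o,r)$ the colour $0$. Colour the other edges with $1,2,3$ so that adjacent edges have different colours. Let $U_l$ be the direct sum of the blocks of colour $l$, extended by the identity on the remaining vertices, and define $D_l$ likewise from the models. Since
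\[ w_{-2^{-h}}*w_{2^{-h-1}}*w_{2^{-h-1}}=\delta\qquad(h\geq0), \]
we have $D_0*D_1*D_2*D_3=D$. Define
\[ U\coloneqq U_0*U_1*U_2*U_3,\qquad K\coloneqq D-U,\qquad H\coloneqq U_3^{-1}*U_2^{-1}*U_1^{-1}*U_0^{-1}. \]
All blocks and their inverses are supported in one bounded interval. Hence $K$ and $H$ are locally finite and supported in an interval $[0,c]$ independent of $n$. Only $U_0$ acts on the coordinate $o$, so $H_{oo}=(U_0^{-1})_{oo}=u_n$. This proves (b).

Now insert $U_l=D_l-(D_l-U_l)$ into $U$ and expand. Each term of $K$ contains a factor $D_l-U_l$, so $K$ has entries in $\cE$. Row $v$ of $K$ has at most $16$ non-zero entries and involves only edges within distance $4$ of $v$. By \eqref{eqn:equi} there is a constant $C$ with
\[ \norm{K_{vv'}}_{q+1}\leq Cn^C2^{-2q\abs{v}}. \]
As $\sum_v2^{-2\abs{v}}<\infty$, assertion (a) follows after enlarging $c$.
\end{proof}

\section{Nilpotent Matrix Semigroups}
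\label{sec:nilpotent}

Matrices now act from the right on row vectors in $\ell^1$. A \emph{line with parameter $n\in\N$} is a finite set of states $0,\dots,N$, $N\leq n^4$, with the matrix $M$ whose non-zero entries are $M_{ll}=-n^4$ and $M_{l,l+1}=n^4$. If $S$ is a countable disjoint union of lines, then $M$ denotes the direct sum of their matrices and $n_x$ the parameter of the line containing $x$. The direct sum $e^{tM}$ is a positive contractive $C_0$-semigroup on $\ell^1(S)$. Our aim is to make it nilpotent by a very small perturbation.

On the way we allow delays. A \emph{network} consists of
\begin{itemize}
\item such a set $S$ of \emph{states} and a further countable set $J$ of \emph{junctions};
\item a real matrix $B$ over $S\cup J$ with $\sum\abs{B_{xy}}\leq1/2$;
\item a matrix $K$ over $S\cup J$ of compactly supported functions in $C^\infty[0,\infty)$ with $\sum\norm{K_{xy}}_0\leq1$. Its non-zero entries are called \emph{wires}.
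\end{itemize}
Let $G$ equal $e^{tM}\,dt$ on $S$ and $\delta\,\Id$ on $J$. The \emph{response} of the network is
\[ H\coloneqq\sum_{j\geq0}G*\big((B\delta+K)*G\big)^{*j}. \]
Consider the Banach algebra of matrices of measures on $[0,\infty)$ with the norm $\sup_x\sum_y\int e^{-4t}\,d\abs{X_{xy}}(t)$. There $G$ has norm at most $1$ and $B\delta+K$ has norm at most $3/4$. So the series converges, and $H$ depends continuously on $B\delta+K$. For $s\geq4$ the Laplace transform $\hat H(s)$ is the bounded inverse of
\begin{equation}
\label{eqn:delta}
\Delta(s)\coloneqq\big((s-M)\oplus\Id\big)-B-\hat K(s)\quad\text{on }\ell^1(S\cup J).
\end{equation}

\begin{lemma}
\label{lem:line}
There are $c_1\geq1$ and $n_*\in\N$ with the following property. For all $n\geq n_*$ and $\sigma\in[0,1]$ there is a network $\cL(n,\sigma)$ with $B=0$, whose states form one line $0,\dots,\lfloor n^4\sigma\rfloor$ with parameter $n$, such that:
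\begin{enumerate}[(a)]
\item Its wires are supported in $[0,c_1/n]$ and have total weight at most $1/(6n)$.
\item Its response $H$ is supported in $[0,\sigma+c_1/n]$.
\item If $k\in C^\infty[0,\infty)$ is supported in $[0,\sigma]$, then $k^\sharp\coloneqq k-\sum_lk(l/n^4)H_{0l}$ lies in $C^\infty[0,\infty)$, and
\[ \norm{k^\sharp}_{q+1}\leq3\norm{k}_{q+1},\qquad\norm{k^\sharp}_m\leq3n^{-2}\norm{k}_{m+1}\quad(0\leq m\leq q). \]
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\lambda\coloneqq n^4$, $\tau\coloneqq n^{-1}+n^{-2}$ and $\rho_i(t)\coloneqq e^{-\lambda t}(\lambda t)^i/i!$. By the Chernoff bound, a Poisson variable with mean $\lambda\tau=n^3+n^2$ is at most $n^3$ with probability at most $\exp(-n^4/(2\lambda\tau))\leq e^{-n/4}$. This probability decreases with the mean. Since $\rho_i'=\lambda(\rho_{i-1}-\rho_i)$, where $\rho_{-1}=0$, we get
\begin{equation}
\label{eqn:poisson}
\abs{\rho_i^{(j)}(t)}\leq(2\lambda)^je^{-n/4}\qquad(t\geq\tau,\ i<n^3,\ j\geq0).
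\end{equation}

Apply the automorphism $x\mapsto\tau^{-1}x(\cdot/\tau)$ of $\cD$ to the matrix $D-K$ of Lemma \ref{lem:tree}, and divide row $o$ by $\tau$. The result has the form $D-K^\tau$, where $K^\tau$ is supported in $[\tau,c\tau]$ and has total weight bounded by a polynomial in $n$. Its inverse is supported in $[0,c\tau]$ and has the $(o,o)$ entry $\theta\coloneqq u_n(\cdot/\tau)$. The function $\theta$ equals $1$ on $[0,\tau]$ and is supported in $[0,n^{-1}+3n^{-2}]$.

Cut the line into consecutive segments of $n^3$ states, the last one possibly shorter. There are at most $n\sigma+1$ segments. Let $\Sigma$ be one of them and $M_\Sigma$ the restriction of $M$ to it. The map $x\mapsto e^{tM_\Sigma}x$ is a unital homomorphism from $\cD$ into the matrices over $\cD$, and it sends $\delta'$ to $\delta'\Id-\delta M_\Sigma$. We apply it to every entry of $D-K^\tau$ and of its inverse. Accordingly, we identify $\Sigma$ with $\{o\}\times\Sigma$, add the junctions $(V\setminus\{o\})\times\Sigma$, and add the wires
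\[ K^\tau_{vv'}(t)\rho_{j-i}(t)\quad\text{from }(v,i)\text{ to }(v',j)\qquad(v,v'\in V,\ i\leq j\text{ in }\Sigma). \]
Doing this for all segments defines $\cL(n,\sigma)$.

(a) By \eqref{eqn:poisson}, the total weight is at most a polynomial in $n$ times $e^{-n/(4q)}$. So (a) holds for large $n$ with $c_1\coloneqq4c+3$. In particular, we have defined a network.

(b) The matrix \eqref{eqn:delta} is block bidiagonal with one diagonal block for each segment. Each off-diagonal block has a single entry $-\lambda$, leading from the last state of a segment to the first state of the next. By construction, each diagonal block is inverted by the Laplace transform of a locally finite matrix $H_\Sigma$ supported in $[0,c\tau]$, with $(H_\Sigma)_{ij}=\theta\rho_{j-i}$ for states $i\leq j$. Its rows lie in $\ell^1$, so this is the operator inverse.

Thus every non-zero entry of $H$ is a multiple of a convolution product with one factor for each segment passed. The first and the last factor are supported in $[0,c\tau]$, and each of the at most $n\sigma$ others equals $\theta\rho_{n^3-1}$. As $2c\tau+n\sigma(n^{-1}+3n^{-2})\leq\sigma+c_1/n$, this proves (b).

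(c) For $l=hn^3+i$ with $0\leq i<n^3$ we have
\[ H_{0l}=(\lambda\theta\rho_{n^3-1})^{*h}*(\theta\rho_i),\qquad\rho_l=(\lambda\rho_{n^3-1})^{*h}*\rho_i. \]
By telescoping, $\rho_l-H_{0l}$ is a sum of at most $n+1$ terms. Each is the convolution of a function $(1-\theta)\rho_j$, $j<n^3$, which is smooth on $\R$, with a measure of mass at most $\lambda$. Hence \eqref{eqn:poisson} gives, for large $n$,
\begin{equation}
\label{eqn:compare}
\sum_{0\leq l\leq\lambda\sigma}\norm{\rho_l-H_{0l}}_{q+1}\leq n^{-2}.
\end{equation}

Let $g\coloneqq\sum_lk(l/\lambda)\rho_l$. Differentiation gives
\[ g^{(j)}(t)=\E\,k^{(j)}\big((Y+\xi_1+\dots+\xi_j)/\lambda\big), \]
where $Y$ is Poisson with mean $\lambda t$, the $\xi_i$ are uniform on $[0,1]$, and all are independent. Therefore $\norm{g}_{q+1}\leq\norm{k}_{q+1}$. For $t\leq2$, $j\leq q$ and large $n$ it also follows that
\[ \abs{g^{(j)}(t)-k^{(j)}(t)}\leq\big(\sqrt{2/\lambda}+q/\lambda\big)\norm{k}_{j+1}\leq2n^{-2}\norm{k}_{j+1}. \]
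By (b), $k^\sharp$ is supported in $[0,2]$ if $n\geq c_1$. Together with \eqref{eqn:compare} this yields (c).
\end{proof}

From now on we assume that $n_*\geq\max\{9c_1,3^{q+1}\}$. Iterating the approximation reproduces a wire exactly.

\begin{lemma}
\label{lem:wire}
Let $k\in C^\infty[0,\infty)$ be supported in $[0,\sigma]$, where $\sigma\leq1/2$, and let $0<\omega(k)\leq1/n_*$. Then there are networks $\cL(n_r,\sigma_r)$, $r\geq0$, with responses $H^r$ supported in $[0,\sigma+3c_1\omega(k)]$, and numbers $\gamma_{rl}$, such that
\[ k=\sum_r\sum_l\gamma_{rl}H^r_{0l}\ \text{ uniformly},\qquad\abs{\gamma_{rl}}\leq n_r^{-q},\qquad\sum_r\frac1{n_r}\leq3\omega(k). \]
\end{lemma}
\begin{proof}
Put $n_r\coloneqq3^r\lfloor1/\omega(k)\rfloor$, $\sigma_0\coloneqq\sigma$ and $\sigma_{r+1}\coloneqq\sigma_r+c_1/n_r$. Then $\sum_r1/n_r\leq3\omega(k)$ and $\sigma_r\leq\sigma+3c_1\omega(k)\leq1$. Let $k_0\coloneqq k$ and $k_{r+1}\coloneqq k_r^\sharp$, formed with $\cL(n_r,\sigma_r)$. Both $H^r$ and $k_{r+1}$ are supported in $[0,\sigma_{r+1}]$. We claim that
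\[ \norm{k_r}_m\leq n_r^{m-q}\qquad(0\leq m\leq q+1). \]
For $r=0$ this follows from $\norm{k}_{q+1}\leq n_0^{-q}$. If it holds for $r$, then $\norm{k_{r+1}}_{q+1}\leq3n_r=n_{r+1}$, and for $m\leq q$
\[ \norm{k_{r+1}}_m\leq3n_r^{m-q-1}\leq3^{-q}n_r^{m-q}\leq n_{r+1}^{m-q}. \]
This proves the claim. So $k_r\to0$ uniformly, and we take $\gamma_{rl}\coloneqq k_r(l/n_r^4)$.
\end{proof}

The networks that replace a wire contain new wires, but these are lighter and their lengths tend to zero. Repeating the replacement removes all of them.

\begin{thm}
\label{thm:nilpotent}
For every $a\in\N$ there is $n_*\geq9$ such that for every integer $n\geq n_*$ there are a countably infinite disjoint union of lines $S$ and a real matrix $B$ over $S$ with the following properties.
\begin{enumerate}[(a)]
\item One line consists of a single state, the \emph{root}, and has parameter $n$.
\item $n_x\geq n$ for all $x\in S$, and $\sum_{x\in S}n_x^{-6}\leq2/n$.
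\item $\sum_{x\in S}\abs{B_{xy}}\leq n_y^{-a}$ for all $y\in S$.
\item The semigroup on $\ell^1(S)$ generated by $M+B$ vanishes for $t\geq1$.
\end{enumerate}
\end{thm}
\begin{proof}
We use the previous lemmas with $q\coloneqq2a+12$.

\emph{Step 1: A sequence of networks.} Let $\cN_0\coloneqq\cL(n,0)$. We obtain $\cN_{g+1}$ from $\cN_g$ by treating every wire $k=K_{xy}$ as follows. Delete it, add new copies of the networks $\cL(n_r,\sigma_r)$ from Lemma \ref{lem:wire}, and set
\[ B_{x,(r,0)}\coloneqq n_r^{-q/2},\qquad B_{(r,l),y}\coloneqq n_r^{q/2}\gamma_{rl}, \]
where $(r,l)$ is state $l$ of the $r$-th copy. The entries of $B$ introduced with a line of parameter $m$ have absolute sum at most $(m^4+2)m^{-q/2}\leq m^{-a-1}$.

The \emph{children} of a line are the lines that replace the wires of its own network $\cL(m,\sigma)$. By Lemma \ref{lem:line}(a), Lemma \ref{lem:wire} applies to these wires with the interval $[0,c_1/m]$. The reciprocal parameters of the children have sum at most $1/(2m)$. So, if $\varepsilon_g$ is the sum of the reciprocal parameters of the lines that are new in $\cN_g$, then
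\[ \varepsilon_g\leq2^{-g}/n. \]
The wires of $\cN_g$ are supported in $[0,c_1\varepsilon_g]$ and satisfy $\sum\norm{K_{xy}}_0\leq\sum\omega(K_{xy})\leq\varepsilon_g/6$. Moreover, $\sum\abs{B_{xy}}\leq2/n\leq1/2$ at all stages. Hence every $\cN_g$ is a network.

\emph{Step 2: Their responses.} Let $H$, $K$ and $\Delta$ belong to $\cN_g$, and let $H'$ and $\Delta'$ belong to the disjoint union of the newly added copies. By Lemma \ref{lem:wire}, $H'$ is supported in $[0,\frac32c_1\varepsilon_g]$. Let $B_1$ and $B_2$ collect the new entries of $B$ leading into and out of the copies. By construction, $B_1H'B_2=K$. The matrix \eqref{eqn:delta} of $\cN_{g+1}$ is
\[ \begin{pmatrix}\Delta+\hat K&-B_1\\-B_2&\Delta'\end{pmatrix}, \]
and the Schur complement of $\Delta'$ is $\Delta+\hat K-B_1\hat H'B_2=\Delta$. So $\cN_{g+1}$ has the response
\[ \begin{pmatrix}H&H*B_1H'\\H'B_2*H&H'+H'B_2*H*B_1H'\end{pmatrix}. \]
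The bound on the support thus increases by at most $3c_1\varepsilon_g$. For $\cN_0$ it is $c_1/n$. Hence all responses are supported in $[0,7c_1/n]\subseteq[0,1]$.

\emph{Step 3: The limit.} Let $S$ and $J$ consist of all states and junctions ever introduced, and let $B^\infty$ collect all entries of $B$. With $K=0$ this is a network; call its response $H^\infty$. Regard $\cN_g$ as a network on $S\cup J$ in which the later lines and junctions are uncoupled. Its data converge to $(B^\infty,0)$, so its response converges to $H^\infty$. Therefore $H^\infty$ is supported in $[0,1]$.

No entry of $B^\infty$ joins two junctions. Eliminating $J$ from \eqref{eqn:delta} shows that the $S\times S$ block of $\hat H^\infty(s)$ is $(s-M-B)^{-1}$, where
\[ B\coloneqq B^\infty_{SS}+B^\infty_{SJ}B^\infty_{JS}. \]
Uniqueness of Laplace transforms gives (d). In particular, $S$ is infinite.

Assertion (a) is clear. Assertion (b) holds because $\sum_g\varepsilon_g\leq2/n$ and a line with parameter $m$ has at most $m^5$ states. Finally, let $y\in S$. Every entry in column $y$ of $B^\infty$ was introduced with the line of $y$ or with one of its children. So this column has absolute sum at most $2n_y^{-a-1}\leq n_y^{-a}$. Since all columns of $B^\infty_{SJ}$ have absolute sum at most $1$, the same bound holds for $B$. This is (c).
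\end{proof}

\section{Markovian Matrix Semigroups}
\label{sec:markov}

We now prove Theorem \ref{thm:main}. All three assertions hold if $\#I=1$, and (ii) implies (i). It remains to show, for $\#I\geq2$, that (i) implies (iii) and that (iii) implies (ii).

The first implication uses a theorem of Dmitriev and Dynkin \cite{dmitriev}: every eigenvalue $\zeta$ of a stochastic $N\times N$ matrix, $N\geq2$, satisfies $\abs{\operatorname{Im}\zeta}\leq(1-\operatorname{Re}\zeta)\cot(\pi/N)$. Since $\sin(\pi/N)\geq2/N$, this gives $1-\operatorname{Re}\zeta\geq2\abs{1-\zeta}/N$. From $1-\abs{\zeta}^2=2(1-\operatorname{Re}\zeta)-\abs{1-\zeta}^2$ we then obtain
\begin{equation}
\label{eqn:sector}
\abs{1-\zeta}\leq N(1-\abs{\zeta})\qquad\text{whenever }\abs{1-\zeta}\leq2/N.
\end{equation}

\begin{thm}
\label{thm:necessary}
Let $\#I\geq2$, and let a standard Markovian matrix semigroup satisfy $p_{ij}(1)=\pi_j$ for all $i,j\in I$. Then $\pi$ is strictly positive and satisfies \eqref{eqn:tail}.
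\end{thm}
\begin{proof}
We have $\pi_j\geq p_{jj}(1/m)^m>0$ for large $m$. From $P(1)P(t)=P(t)P(1)=P(1)$ we get $\pi P(t)=\pi$. Fix distinct states $i_1,i_2$ and $d\in\N$ such that $p_{i_1i_1}$ and $p_{i_2i_2}$ are at least $7/8$ on $(0,2/d]$.

Let $F$ be a finite set containing $i_1,i_2$, and put $N\coloneqq\#F$ and $\eta\coloneqq\pi(I\setminus F)$. Choose a multiple $m$ of $d$ such that $p_{ii}(1/m)\geq1-1/N$ for all $i\in F$. The chain $(X_l)$ with transition matrix $P(1/m)$ is irreducible and recurrent. Let $R$ be the transition matrix of this chain observed at its visits to $F$. It is irreducible and stochastic, and $R_{ii}\geq1-1/N$. By Gershgorin's theorem, \eqref{eqn:sector} applies to all its eigenvalues.

\emph{Step 1: Upper bound for the eigenvalues.} Let $Rf=\zeta f$ with $\zeta\notin\{0,1\}$ and $\max\abs{f}=1$. For $i\notin F$ define $f(i)$ as the expected value of $f$ at the first visit to $F$. Then $\abs{f}\leq1$, and $P(1/m)f$ equals $\zeta f$ on $F$ and $f$ elsewhere. Invariance of $\pi$ gives $\sum_{i\in F}\pi_if(i)=0$, so $\abs{\pi f}\leq\eta$. With $Y\coloneqq\#\{0\leq l<m:X_l\notin F\}$, iteration gives
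\[ \zeta^mf(i)=\E_i\big[\zeta^Yf(X_m)\big]\qquad(i\in I). \]
Since $X_m$ has law $\pi$ for every initial state, we obtain
\[ \abs{\zeta}^m\leq\pi\abs{f}\qquad\text{and}\qquad\abs{\zeta}^m\abs{f(i)}\leq\eta+\abs{1-\zeta}\,\E_iY. \]
Average the second estimate with respect to $\pi$, note that $\E_\pi Y=m\eta$, and use the first estimate and \eqref{eqn:sector}. This yields
\[ \abs{\zeta}^{2m}\leq\eta\,(1+m\abs{1-\zeta})\leq N\eta\,e^{m(1-\abs{\zeta})}\leq N\eta\,\abs{\zeta}^{-m}. \]
So every eigenvalue $\zeta\neq1$ of $R$ satisfies $\abs{\zeta}^{3m}\leq N\eta$.

\emph{Step 2: Lower bound for the trace.} In its first $2m/d$ steps, the observed chain visits a state of $F$ at least as often as $(X_l)$ does. Hence
\[ \sum_{0\leq l<2m/d}\big(2-(R^l)_{i_1i_1}-(R^l)_{i_2i_2}\big)\leq\frac{m}{2d}. \]
The terms are non-negative, so $\tr R^l\geq3/2$ for some $l\geq m/d$. The eigenvalue $1$ is simple. Thus some eigenvalue $\zeta\neq1$ has $\abs{\zeta}^{m/d}\geq1/(2N)$, and Step 1 gives $\eta\geq(2N)^{-3d-1}$.

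To an arbitrary set with $N\geq2$ elements we add $i_1$ and $i_2$. As $2(N+2)\leq N^3$, we obtain \eqref{eqn:tail} with $\beta=9d+3$.
\end{proof}

For the converse, let $\#I\geq2$ and assume (iii). Then $I$ is infinite. We may assume that $I=\N=\{1,2,\dots\}$, that $\pi_1\geq\pi_2\geq\dots$, and that $\beta\in\N$. Put
\[ \eta(N)\coloneqq\sum_{j>N}\pi_j,\qquad b\coloneqq11\beta+7,\qquad a\coloneqq b+6. \]
By a \emph{system with parameter $n$} we mean a triple $(S,M,B)$ as in Theorem \ref{thm:nilpotent} for this $a$. Its states will be represented by finite subsets of $\N$. The next lemma is the only place where the tail condition is used.

\begin{lemma}
\label{lem:cores}
Let $i\in\N$ and let $(S,M,B)$ be a system with parameter $n\geq2^{i+2}$. Then there are disjoint finite sets $Z_x$, $x\in S$, of numbers $j>i$ with $j\equiv2^i\pmod{2^{i+1}}$, such that $n_x^{-b}\leq\pi(Z_x)\leq2n_x^{-10}$.
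\end{lemma}
\begin{proof}
Let $d_x$ be the power of two with $n_x^6\leq d_x<2n_x^6$. Then $\sum_x1/d_x\leq2^{-i-1}$. Hence the class $2^i$ modulo $2^{i+1}$ contains disjoint residue classes modulo $d_x$, one for each $x$. Indeed, choose them in order of increasing $d_x$: at each step the unused part has positive density and is a union of classes modulo $d_x$.

Consider the elements $j>n_x^{10}$ of the class of $x$. Each has mass $\pi_j\leq1/j<n_x^{-10}$. Since $\pi$ is decreasing, their total mass is at least
\[ \eta(n_x^{10}+d_x)/d_x\geq n_x^{-11\beta}/(2n_x^6)>n_x^{-b}. \]
Let $Z_x$ be their shortest initial segment of mass at least $n_x^{-b}$.
\end{proof}

We write $e^j$ for the $j$-th unit row vector, $\pi^C$ for $\pi$ conditioned on a set $C$, and $f\otimes\mu$ for the matrix with entries $f(i)\mu(j)$.

\begin{thm}
\label{thm:sufficient}
If $\pi$ satisfies (iii), then some irreducible, non-explosive chain with finite jump rates has $P(t)=\one\otimes\pi$ for all $t\geq1$.
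\end{thm}
\begin{proof}
\emph{Step 1: A partition of $\N$.} We choose systems in rounds $i=1,2,\dots$ and assign to their states the sets $Z_x$ of Lemma \ref{lem:cores}, applied with this $i$. All these sets are disjoint.

In round $1$, take a system $S_1$ with parameter at least $\max\{n_*,1/\pi_1\}$ and assign sets $Z_x$ to all its states. Let $\dagger$ be an extra symbol, and put $n_\dagger\coloneqq0$. Enumerate $S_1=\{x_1,x_2,\dots\}$ and choose $1\leq N_1<N_2<\dots$ with $\eta(N_k)\leq n_{x_k}^{-10}$. The \emph{label} $\kappa(j)$ of $j\in\N$ is $x$ if $j$ lies in a set $Z_x$ assigned in any round. Otherwise it is $\dagger$ if $j\leq N_1$, and $x_k$ if $N_k<j\leq N_{k+1}$.

At the start of round $i\geq2$ the labels $\kappa(1),\dots,\kappa(i)$ are known, since all sets still to be assigned consist of numbers greater than $i$. If $\kappa(i)$ differs from $\kappa(1),\dots,\kappa(i-1)$, do nothing. Otherwise take a new system $S_i$ whose parameter exceeds $2^{i+2}$, $1/\pi_i$, $n_{\kappa(i)}$ and the parameters of all earlier systems. Assign sets $Z_x$ to all its states except its root $r_i$.

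Let $(S,M,B)$ be the direct sum of the chosen systems, and put $\lambda_x\coloneqq n_x^4$. Then
\begin{equation}
\label{eqn:sum}
\sum_{x\in S}n_x^{-6}\leq1,\qquad e^{t(M+B)}=0\quad(t\geq1).
\end{equation}
Let $S'$ be $S$ without the roots $r_i$, $i\geq2$; it is a union of lines. The \emph{cells} $C_x\coloneqq\kappa^{-1}(x)$, $x\in S'\cup\{\dagger\}$, are finite and non-empty and partition $\N$. We have $1\in C_\dagger$ and
\begin{equation}
\label{eqn:cells}
n_x^{-b}\leq\pi(C_x)\leq3n_x^{-10}\qquad(x\in S').
\end{equation}
There is one root $r_i$ for each $i$ that is not the least element of its cell. Finally, we permute the labels within each line so that $\pi(C_x)$ is non-decreasing along the line. This changes none of the numbers $n_{\kappa(j)}$.

\emph{Step 2: Coordinates.} We define functions $f_x$ and row vectors $\mu_x$ on $\N$ for $x\in S$. For $x\in S'$ let
\[ f_x\coloneqq\one_{C_x},\qquad\mu_x\coloneqq\pi^{C_x}-\pi^{C_\dagger}. \]
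For a cell $C=\{i_0<\dots<i_m\}$ put $G_k\coloneqq C\setminus\{i_1,\dots,i_k\}$, and for $x=r_{i_k}$, $1\leq k\leq m$, let
\[ f_x\coloneqq\one_{\{i_k\}}-\frac{\pi_{i_k}}{\pi(G_{k-1})}\one_{G_{k-1}},\qquad\mu_x\coloneqq e^{i_k}-\pi^{G_k}. \]
The averaging matrices $E_k\coloneqq\one_{G_k}\otimes\pi^{G_k}+\sum_{l=1}^k\one_{\{i_l\}}\otimes e^{i_l}$ satisfy $E_kE_l=E_{\min\{k,l\}}$, and $E_m$ is the identity on $C$. Comparing rows shows that $E_k-E_{k-1}=f_x\otimes\mu_x$ for $x=r_{i_k}$. It follows that $\mu_xf_y$ is $1$ for $x=y$ and $0$ otherwise, for all $x,y\in S$, and that the $\mu_x$ span the finitely supported vectors with sum zero. By \eqref{eqn:cells}, the choice of the parameters and $\pi(G_k)\geq\pi_{i_0}\geq\pi_{i_k}$, we have
\begin{equation}
\label{eqn:bounds}
\abs{f_x}\leq1,\qquad\norm{\mu_x}_{\ell^1}=2,\qquad\abs{\mu_x}\leq n_x^b\,\pi\qquad(x\in S).
\end{equation}
Let $\Phi\colon\ell^1(S)\to\ell^1(\N)$ be the bounded matrix with rows $\mu_x$, and define
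\[ Q^0\coloneqq\sum_{x,y}M_{xy}\,f_x\otimes\mu_y,\qquad Q^1\coloneqq\sum_{x,y}B_{xy}\,f_x\otimes\mu_y. \]
The first sum is finite in each row. The second converges absolutely, and Theorem \ref{thm:nilpotent}(c), \eqref{eqn:sum} and \eqref{eqn:bounds} give
\begin{equation}
\label{eqn:dominated}
\abs{Q^1_{ij}}\leq\sum_yn_y^{b-a}\pi_j\leq\pi_j.
\end{equation}
Both matrices have row sums zero, and $\Phi Q^0=M\Phi$ and $\Phi Q^1=B\Phi$.

\emph{Step 3: $Q^0$ is a rate matrix.} For $x\in S'\cup\{\dagger\}$ let $x^+$ be the next state on the line of $x$, or $\dagger$ if there is none. Write $C_x=\{i_0<\dots<i_m\}$, $\Lambda_0\coloneqq\lambda_x$ and $\Lambda_k\coloneqq\lambda_{r_{i_k}}$. By Step 1, $\Lambda_0\leq\dots\leq\Lambda_m$. Summation by parts shows that the rows of $Q^0$ indexed by $C_x$ are those of
\[ \lambda_x\one_{C_x}\otimes\pi^{C_{x^+}}+\sum_{k=0}^{m-1}(\Lambda_{k+1}-\Lambda_k)E_k-\Lambda_mE_m. \]
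So the off-diagonal entries of $Q^0$ are non-negative, and each point leads to only finitely many others. Hence $Q^0$ defines a non-explosive chain and a Markovian $C_0$-semigroup on $\ell^1(\N)$, whose generator we also denote by $Q^0$. The identity $\Phi e^{tQ^0}=e^{tM}\Phi$ holds because each of its rows is an identity for finite matrices.

Next, $\pi^{C_x}Q^0=\lambda_x(\pi^{C_{x^+}}-\pi^{C_x})$, and $\sum_x\lambda_x\pi(C_x)\leq3$ by \eqref{eqn:sum} and \eqref{eqn:cells}. Since the generator is closed, $\pi$ lies in its domain and
\[ \pi Q^0=\sum_{x\in S'}\lambda_x\pi(C_x)\big(\pi^{C_{x^+}}-\pi^{C_x}\big). \]
The masses $\pi(C_x)$ are non-decreasing along each line, so $\pi Q^0\leq0$ outside the finite set $C_\dagger$. Thus $\pi Q^0\leq\gamma_0\pi$ for some $\gamma_0\geq0$.

\emph{Step 4: The chain.} Put
\[ \gamma\coloneqq\gamma_0+3,\qquad\nu\coloneqq\gamma\pi-\pi Q^0-\pi Q^1,\qquad R\coloneqq\gamma^{-1}(Q^1+\one\otimes\nu). \]
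The vector $\nu$ has sum $\gamma$, and $\nu\geq2\pi$ by \eqref{eqn:dominated}. So $R$ is a stochastic matrix with strictly positive entries. Consider the chain that moves according to $Q^0$ and, at the times of an independent Poisson process of rate $\gamma$, jumps according to $R$. It is irreducible and has finite rates. It does not explode, since between two Poisson times it stays in a finite set. Its semigroup $P(t)$ has the generator $Q\coloneqq Q^0+\gamma(R-\Id)$.

The definition of $\nu$ gives $\pi Q=0$, so $\pi P(t)=\pi$. As $\Phi\one=0$, we have $\gamma\Phi(R-\Id)=(B-\gamma)\Phi$. The Dyson--Phillips series and \eqref{eqn:sum} now yield
\[ \Phi P(t)=e^{-\gamma t}e^{t(M+B)}\Phi=0\qquad(t\geq1). \]
By density, $P(t)$ annihilates every vector in $\ell^1(\N)$ with sum zero. Applied to $e^i-\pi$, this gives $e^iP(t)=\pi$ for all $i$ and all $t\geq1$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. The embedding is not unique: the semigroups $(P(\alpha t))_{t>0}$, $\alpha\geq1$, are pairwise different and coincide for $t\geq1$.

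\begin{cor}
\label{cor:idempotent}
An idempotent stochastic matrix $E$ over $I$ is embeddable if and only if there is a partition of $I$ into sets $I_k$ such that $E=\bigoplus_k\one_{I_k}\otimes\pi^{(k)}$, where each $\pi^{(k)}$ is a probability vector on $I_k$ satisfying (iii).
\end{cor}
\begin{proof}
For sufficiency, take the direct sum of the semigroups given by Theorem \ref{thm:main}. Conversely, let $E=P(1)$. Then $(E^m)_{jj}=p_{jj}(1)>0$ for all $m\in\N$ and $j\in I$, so all states are positive recurrent and aperiodic for $E$. Hence $I$ splits into closed classes $I_k$, and $E=\lim_mE^m$ has identical rows on each of them. By L\'evy's Theorem, in the form of \cite[Thm 1.1]{gerlach}, $p_{ij}(1)=0$ implies $p_{ij}(t)=0$ for all $t>0$. So the semigroup restricts to each $I_k$, and Theorem \ref{thm:main} applies there.
\end{proof}

\section{Operator Semigroups on Sequence Spaces}
\label{sec:operators}

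We first translate Theorem \ref{thm:main} into the setting of \cite{eisner}.

\begin{cor}
\label{cor:rankone}
Let $1\leq p<\infty$ and let $\pi$ be a strictly positive probability vector on $\N$. The rank-one projection
\[ x\mapsto\Big(\sum_j\pi_j^{1-1/p}x_j\Big)\big(\pi_i^{1/p}\big)_{i\in\N} \]
equals $T_1$ for a positive $C_0$-semigroup $(T_t)$ on $\ell^p$ if and only if $\pi$ satisfies \eqref{eqn:tail}. In this case the semigroup can be chosen contractive, irreducible and constant for $t\geq1$.
\end{cor}
\begin{proof}
The map $f\mapsto(\pi_j^{1/p}f(j))_j$ is a lattice isometry from $L^p(\pi)$ onto $\ell^p$. Under it, the projection corresponds to $f\mapsto(\pi f)\one$. If \eqref{eqn:tail} holds, let $T_tf\coloneqq P(t)f$ with $P(t)$ from Theorem \ref{thm:sufficient}. These operators are contractions on $L^p(\pi)$ by Jensen's inequality. Strong continuity follows from dominated convergence for bounded $f$, and then by density.

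Conversely, let $(T_t)$ be a positive $C_0$-semigroup on $L^p(\pi)$ with $T_1f=(\pi f)\one$. The range of $T_1$ is invariant, so $T_t\one=e^{\alpha t}\one$ with $\alpha\in\R$, and $T_1\one=\one$ forces $\alpha=0$. Thus $p_{ij}(t)\coloneqq(T_t\one_{\{j\}})(i)$ is a standard Markovian matrix semigroup with $p_{ij}(1)=\pi_j$, and Theorem \ref{thm:necessary} applies.
\end{proof}

The diagonal entries of a positive $C_0$-semigroup on $\ell^p$ or $c_0$ never vanish. Our last result shows that an arbitrarily small perturbation of the generator can make all entries vanish after a finite time.

\begin{cor}
\label{cor:nilpotent}
Let $E=\ell^p$ with $1\leq p<\infty$ or $E=c_0$, and let $\varepsilon>0$. There are a generator $M$ of a positive contractive $C_0$-semigroup on $E$ and a real matrix $B$ with $\sum_{x,y}\abs{B_{xy}}\leq\varepsilon$ such that $e^{t(M+B)}=0$ for $t\geq1$. In particular, $e^{-\varepsilon t}e^{t(M+B)}$ is a nilpotent contractive $C_0$-semigroup on $E$.
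\end{cor}
\begin{proof}
Apply Theorem \ref{thm:nilpotent} with $a=6$ and $n\geq\max\{n_*,2/\varepsilon\}$, and identify $S$ with $\N$. Parts (b) and (c) give $\sum\abs{B_{xy}}\leq\varepsilon$, so $B$ has norm at most $\varepsilon$ on $E$. The matrices $e^{tM}$ are non-negative, consist of finite blocks, and have row and column sums at most one. They therefore form a positive contractive $C_0$-semigroup on $E$. By the Dyson--Phillips series, $e^{t(M+B)}$ has norm at most $e^{\varepsilon t}$ on $E$ and extends the corresponding operator on the dense subspace $\ell^1$. Hence it vanishes for $t\geq1$.
\end{proof}

\end{document}
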